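\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\chis}[1]{\chi_{\mathrm{st}}'(#1)}
\newcommand{\chisl}[1]{\mathrm{ch}_{\mathrm{st}}'(#1)}

\title{A short proof that subcubic graphs are\\ star $7$-edge-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring is a \textit{star edge-coloring} if every path and every cycle with four edges
receives at least three colors. Lu\v{z}ar, Mockov\v{c}iakov\'{a}, and Sot\'{a}k proved that every subcubic
multigraph has such a coloring from arbitrary lists of size $7$. We give a shorter proof, which consists
of one induction step and greedy coloring. The main observation is that the only obstacle, a $5$-cycle
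in a $2$-factor, is removed by banning one color on one edge before the coloring starts.
\end{abstract}

{\noindent\small \textbf{Keywords:} star edge-coloring, list coloring, subcubic graph, $2$-factor.}

\section{Introduction}

All graphs in this note are finite and loopless, and parallel edges are allowed. A graph is
\textit{subcubic} if all its degrees are at most $3$, and \textit{cubic} if they all equal $3$.
A \textit{star edge-coloring} is a proper edge-coloring in which no path or cycle with four edges is
bichromatic. The \textit{star chromatic index} $\chis{G}$ is the least number of colors in a star
edge-coloring of $G$.

The notion goes back to Liu and Deng~\cite{LiuDen08}; see~\cite{LeiShi20} for a survey.
For subcubic graphs, the following bound and conjecture come from~\cite{DvoMohSam13}.

\begin{theorem}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]
	\label{thm:dms}
	Every subcubic graph $G$ satisfies $\chis{G} \le 7$.
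\end{theorem}

\begin{conjecture}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]
	\label{conj:six}
	Every subcubic graph $G$ satisfies $\chis{G} \le 6$.
\end{conjecture}

In the list version, each edge $e$ comes with a set $L(e)$ of colors, and its color must be taken from
that set. We call $G$ \textit{star $k$-edge-choosable} if it has a star edge-coloring from the lists
whenever each of them contains at least $k$ colors. The least such $k$ is the
\textit{list star chromatic index} $\chisl{G}$.

Dvo\v{r}\'{a}k et al.~\cite[Question~3]{DvoMohSam13} asked whether Theorem~\ref{thm:dms} extends to lists.
Kerdjoudj, Kostochka, and Raspaud~\cite{KerKosRas18} showed that lists of size $8$ are enough, and the
question was then settled in~\cite{LuzMocSot19}.

\begin{theorem}[Lu\v{z}ar, Mockov\v{c}iakov\'{a}, Sot\'{a}k, 2019]
	\label{thm:main}
	Every subcubic graph $G$ satisfies
	$$
		\chisl{G} \le 7\,.
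	$$
\end{theorem}

Our aim is to simplify the proof of Theorem~\ref{thm:main}. We keep the general plan of the earlier work.
Coloring a matching so that its colors do not repeat within distance $2$, and then coloring the remaining
cycles, is the method of~\cite{DvoMohSam13}. From~\cite{LuzMocSot19} we take its adaptation to lists:
adding edges to raise the degrees, removing a pendant block, the statement of Lemma~\ref{lem:cycle} below,
and the idea of spending the two spare colors of a matching edge on $5$-cycles.

The simplification lies mainly in the treatment of the $5$-cycles. In~\cite{LuzMocSot19}, the cycles of a
$2$-factor are joined by connector edges into a spanning cactus. The connectors are colored in a separate
phase, according to the colors still available on the $5$-cycles. This is done first for $2$-connected
graphs, and then again for a pendant block. We show that the original lists of a $5$-cycle already
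determine one color whose exclusion from one edge makes the cycle harmless. Consequently, we need neither
the cactus nor the connectors, the matching can be colored greedily in any order, and one argument covers
graphs with and without bridges. We also color the cycles by a rule that does not depend on the parity
of their length. The only result we use without proof is Petersen's theorem.

\section{Proof of Theorem~\ref{thm:main}}

We say that two distinct edges are \textit{close} if they are adjacent or are both adjacent to a third edge.
We begin with cycles, then recall Petersen's theorem, and then carry out the induction.

\begin{lemma}
	\label{lem:cycle}
	A cycle whose edges have lists of size at least $3$ has a star edge-coloring from these lists,
	unless it is a $5$-cycle and all five lists are the same set of size $3$.
\end{lemma}

\begin{proof}
	Let $e_1,\dots,e_n$ be the edges in cyclic order. For $n \le 3$, any proper coloring will do.
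	For $n \ge 4$, color
	\begin{itemize}
		\item $e_1,\dots,e_{n-3}$ in this order, each avoiding the last two colors used;
		\item then $e_{n-1}$, avoiding the colors of $e_{n-3}$ and $e_1$;
		\item then $e_{n-2}$ and $e_n$, each avoiding the colors of its two neighbors.
	\end{itemize}
	Each edge avoids at most two colors, so we obtain a proper coloring $\sigma$.
	Call an edge \textit{bad} if its two neighbors have the same color. A bichromatic path or cycle
	with four edges contains two adjacent bad edges. Only $e_1$, $e_{n-3}$, and $e_{n-1}$ can be bad,
	and for $n \ne 5$ no two of them are adjacent.

	For $n = 5$, it suffices to let $e_5$ avoid $\sigma(e_2)$ as well, since then $e_1$ is not bad.
	By the assumption on the lists, we can number the edges so that $|L(e_1) \cup L(e_5)| \ge 4$.
	Start with $\sigma(e_1) \notin L(e_5)$ if this is possible; if it is not, then $|L(e_5)| \ge 4$.
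	Either way, $L(e_5)$ has three colors other than $\sigma(e_1)$, and one of them differs from
	both $\sigma(e_2)$ and $\sigma(e_4)$.
\end{proof}

Recall that a \textit{$2$-factor} is a spanning subgraph consisting of disjoint cycles, where two parallel
edges count as a cycle. We use the following classical result~\cite{Pet1891}.

\begin{theorem}[Petersen, 1891]
	\label{thm:pet}
	Every cubic graph with at most two bridges has a perfect matching, and hence a $2$-factor.
\end{theorem}

Call a nonempty graph \textit{almost cubic} if all its vertices have degree $3$, except possibly one of
degree $2$. Every bridgeless almost cubic graph has a $2$-factor. Indeed, if it is not cubic, apply
Theorem~\ref{thm:pet} to two copies of it joined by an edge between the vertices of degree $2$.
The new edge is the only bridge, and it lies on no cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We use induction on the number of vertices. We may assume that $G$ has at least two vertices and that
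	every list $L(e)$ has exactly $7$ colors. By adding edges with arbitrary lists, we may also assume
	that at most one vertex has degree less than $3$.

	\medskip
	\noindent\textit{The decomposition.}
	Either $G$ is almost cubic, or it becomes so when its vertex of degree at most $1$ is deleted.
	Let $H$ be a smallest almost cubic induced subgraph of $G$, and let $v$ be its vertex of degree $2$,
	if it has one. Then $H$ has no bridge, because a side of the bridge not containing $v$ would be a
	smaller choice. So $H$ has a $2$-factor $F$.

	Let $M$ be the set of edges of $G$ that have an end in $H$ and are not in $F$. This is a matching.
	All its edges lie in $H$, except possibly one edge $p$ that leaves $H$ at $v$.
	Since every edge with an end in $H$ belongs to $F$ or to the matching $M$, we have:
	\begin{itemize}
		\item[$(*)$] The edges of $M$ close to an edge $xy$ of $H$ are those, other than $xy$, that meet
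			a neighbor of $x$ or of $y$ in $F$. There are at most four of them.
	\end{itemize}

	\noindent\textit{The bans.}
	Write each $5$-cycle of $F$ as $x_0x_1x_2x_3x_4$ with $x_0 \ne v$, and let $e_i$ be its edge opposite
	to $x_i$. If $L(e_1) \setminus L(e_0)$ is nonempty, pick one color from this set and \textit{ban} it
	on the edge of $M$ at $x_0$. An edge of $M$ receives at most two bans, one from each end, and $p$
	receives none.

	\medskip
	\noindent\textit{The coloring.}
	Color $G - V(H)$ by induction. Then color the edges of $M$ one at a time, starting with $p$ if it exists.
	Give each of them a color that is not banned on it and is not used on any edge close to it.
	At most six colors are excluded at each step. Indeed, $p$ is close to at most six edges of $G - V(H)$.
	Any other edge of $M$ is close to no edge of $G - V(H)$, is close to at most four edges of $M$,
	and has at most two bans.

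	For each edge $e$ of $F$, let $L'(e)$ be $L(e)$ without the colors of the edges of $M$ close to $e$.
	By $(*)$, we have $|L'(e)| \ge 3$. Suppose that all the edges $e_0,\dots,e_4$ of some $5$-cycle of $F$
	are left with the same set $A$ of size $3$. Then each $e_i$ has lost four colors. By $(*)$, these are
	the colors $\alpha_j$, $j \ne i$, where $\alpha_j$ is the color of the edge of $M$ at $x_j$.
	So all five colors $\alpha_j$ exist, any four of them are distinct and lie outside $A$, and
	$$
		L(e_i) = A \cup \{\alpha_j : j \ne i\} \qquad \text{for } i = 0,\dots,4\,.
	$$
	Hence $L(e_1) \setminus L(e_0) = \{\alpha_0\}$. But then $\alpha_0$ was banned on the edge of $M$
	at $x_0$, a contradiction. Therefore Lemma~\ref{lem:cycle} gives each cycle of $F$ a star edge-coloring
	from the lists $L'$.

	Now every edge of $M$ differs in color from all the edges close to it. Thus the coloring is proper,
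	and a bichromatic path or cycle with four edges contains no edge of $M$. Such a path or cycle would
	lie in $G - V(H)$ or in a cycle of $F$, and both are star edge-colored. This completes the proof.
\end{proof}

\section{Discussion}

When all the lists are equal, no color is ever banned. Deleting the bans therefore leaves a still
shorter proof of Theorem~\ref{thm:dms}. The reason is that the exceptional $5$-cycle requires eight colors
in total, three in $A$ and five on the matching edges around it.

The argument gives no progress on Conjecture~\ref{conj:six}. With lists of size $6$, the edge $p$ may have
no color available, and the edges of $F$ may keep only two colors each. As far as we know, the conjecture
remains open, and so does its list version.

\begin{question}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal~\cite{DvoMohSam13}]
	Is every subcubic graph star $6$-edge-choosable?
\end{question}

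\end{document}
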